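\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage[top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}

\newtheorem{thm}{Theorem}
\renewcommand*{\thethm}{\Alph{thm}}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\vol}{vol}

\title{An elementary proof of the smooth Thom--Milnor bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Basu, Lerario and Testa [arXiv, 2025] which bounds the total Betti number of the zero set of a $C^1$ map, on a compact Riemannian $m$--manifold, by a constant times the $m$--th power of its condition number. We cover the zero set by cubes of a grid and show, by Newton's method, that it is a retract of their union. The proof involves no algebraic geometry, polynomial approximation, Morse theory or triangulation. The same count of cubes leads to a bound for all semialgebraic--type sets, closed or not, with a constant independent of the number of defining functions.
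\end{abstract}
\maketitle

\section{Introduction}

\subsection{The smooth Thom--Milnor bound}
Write $b(X)$ for the sum of the Betti numbers of a space $X$, in singular homology over a fixed field. By the work of Oleinik, Petrovsky, Thom and Milnor \cite{Milnor}, the zero set $Z(p)\subseteq\R^n$ of a polynomial of degree $d$ satisfies $b(Z(p))=O(d^n)$.

For a differentiable map, the role of the degree is played by a quantity that measures how regular its zeros are. On a Euclidean disk, estimates of this kind are due to Yomdin \cite{Yomdin} and to Lerario and Stecconi \cite{LS}. Basu, Lerario and Testa \cite{BLT} treated an arbitrary compact Riemannian manifold $(M,g)$. As in their work, manifolds have no boundary, and $C^1(M,\R^k)$ carries the norm
\[
\|f\|_{C^1}\coloneqq\max_{x\in M}\big(|f(x)|+\|D_xf\|\big),
\]
where $|\cdot|$ is the Euclidean norm and $\|\cdot\|$ is the operator norm determined by $g$. The \emph{discriminant} $\Delta$ consists of the maps having a zero at which the differential is not onto. Set
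\[
Z(f)\coloneqq f^{-1}(0),\qquad
\delta(f)\coloneqq\dist_{C^1}(f,\Delta),\qquad
\kappa(f)\coloneqq\frac{\|f\|_{C^1}}{\delta(f)},
\]
the \emph{condition number} $\kappa(f)$ being $+\infty$ when $\delta(f)=0$. Our purpose is to give a new proof of the main theorem of \cite{BLT}.

\begin{thm}[Basu--Lerario--Testa]\label{thm:A}
Every compact Riemannian $m$--manifold $(M,g)$ admits a constant $c_1=c_1(M,g)$ such that
\[
b(Z(f))\le c_1\cdot\kappa(f)^m
\]
for all $k\ge1$ and all $f\in C^1(M,\R^k)$.
\end{thm}

The exponent $m$ cannot be lowered \cite[Section 3.2]{BLT}. In Proposition~\ref{prop:constant} we also make explicit how $c_1$ depends on volume, curvature and injectivity radius.

\subsection{Cubes and retractions}
The proof in \cite{BLT} is a reduction to algebraic geometry. The manifold is made algebraic by the Nash--Tognoli theorem, and $f$ is replaced by a polynomial map using the quantitative approximation theorem of \cite{BBL}. The two zero sets are compared through Ehresmann's lemma and a semicontinuity theorem for \v{C}ech cohomology. The algebraic zero set is then estimated by a Thom--Milnor bound on varieties, proved there with Morse theory and B\'ezout's theorem.

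We bypass all of these steps. Embed $M$ in $\R^n$, take a grid of mesh comparable to $1/\kappa(f)$, and let $K$ be the union of the cubes that meet $Z(f)$. There are $O(\kappa(f)^m)$ such cubes, and a damped Newton iteration retracts $K$ onto $Z(f)$. Hence
\[
b(Z(f))\le b(K)=O(\kappa(f)^m).
\]
The set $K$ need not have the homotopy type of $Z(f)$, and the iteration may converge arbitrarily slowly. This is why no control on second derivatives is required. Apart from calculus, we use only that $M$ embeds in some $\R^n$ with a tubular neighborhood, and that the total Betti number of a finite cell complex is at most its number of cells.

Both ingredients have precedents. Bounding the homology that persists between two sublevel sets of a Lipschitz function by the size of a fine complex is an idea of Cohen-Steiner, Edelsbrunner, Harer and Mileyko \cite{CEHM}, who use triangulations. Buhovsky et al.\ \cite[Theorem 1.1]{BPPPSS} bound the rank of $H_i(Z(f))\to H_i(\{|f|<\delta\})$ in terms of Sobolev norms, by multiscale polynomial approximation. These are the closest results we know. One could deduce Theorem~\ref{thm:A} from them and a fibration theorem valid for $C^1$ maps, but the argument below needs neither those results nor a fibration theorem. Grids and the Moore--Penrose Newton operator are used by Cucker, Krick and Shub \cite{CKS} to compute the homology of real algebraic sets. They recover the full homotopy type, for which they use higher derivatives and a finer grid. The convergence argument in Lemma~\ref{lem:newton} is of the kind familiar from Graves' theorem \cite{Graves}. Finally, the observation \eqref{eq:onto} below appears in \cite{LS}, and the sublevel sets of $|f|$ already serve as neighborhoods of $Z(f)$ in \cite{BLT}.

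\subsection{Semialgebraic--type sets}\label{sec:introsat}
Let $\F=\{f_1,\dots,f_s\}\subseteq C^1(M,\R)$. Following \cite{BLT}, a \emph{semialgebraic--type set} on $\F$ is any union of the sets
\[
S_\sigma\coloneqq\{x\in M\mid \sign f_j(x)=\sigma_j\text{ for all }j\},
\qquad \sigma\in\{-1,0,1\}^s.
\]
Put $f\coloneqq(f_1,\dots,f_s)$ and $f_J\coloneqq(f_j)_{j\in J}$ for $J\subseteq\{1,\dots,s\}$. Let $\Delta_s$ be the set of $u\in C^1(M,\R^s)$ such that $u_J\in\Delta$ for some nonempty $J$, and define
\[
\delta(\F)\coloneqq\dist_{C^1}(f,\Delta_s),\qquad
\kappa(\F)\coloneqq\frac{\|f\|_{C^1}}{\delta(\F)}.
\]
For a \emph{closed} semialgebraic--type set $S$, \cite[Theorem C]{BLT} gives $b(S)=O(s^m\kappa(\F)^m)$. The case of other sets is left open in \cite[Section 1.3]{BLT}. As an application of our method, we remove both the closedness assumption and the factor $s^m$.

\begin{thm}\label{thm:B}
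Every compact Riemannian $m$--manifold $(M,g)$ admits a constant $c_2=c_2(M,g)$ such that
\[
b(S)\le c_2\cdot\kappa(\F)^m
\]
for all nonempty finite families $\F\subseteq C^1(M,\R)$ and all semialgebraic--type sets $S$ on $\F$.
\end{thm}

The whole proof of Theorem~\ref{thm:A} is contained in Sections~\ref{sec:prelim} and~\ref{sec:proofA}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Tubular neighborhoods and grids}
Fix a smooth embedding $M\subseteq\R^n$, not necessarily isometric. For small $\rho>0$, the nearest point projection $\pi$ onto $M$ is defined and smooth near the compact set
\[
M_\rho\coloneqq\{y\in\R^n\mid\dist(y,M)\le\rho\},
\]
see \cite[Chapter 2, \S3]{GP}. On $M_\rho$ the differential of $\pi\colon M_\rho\to(M,g)$ is bounded, so after decreasing $\rho$ we may assume that its norm is at most $1/(2\rho)$. The mean value inequality for $f\circ\pi$ on the segment from $x$ to $y$ then gives, for every $f\in C^1(M,\R^k)$,
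\begin{equation}\label{eq:lip}
|f(\pi(y))-f(x)|\le\frac{|y-x|}{2\rho}\,\|f\|_{C^1}
\qquad\text{if } x\in M,\ |y-x|\le\rho.
\end{equation}

For $h>0$, consider the standard grid of closed cubes of diameter $h$ in $\R^n$. Let $\nu_h(X)$ be the number of these cubes that meet a set $X$.

\begin{lemma}\label{lem:count}
There is a constant $c_0$ such that $\nu_h(M)\le c_0h^{-m}$ for $0<h\le\rho$.
\end{lemma}

\begin{proof}
By compactness, $M$ is covered by the images of finitely many Lipschitz maps $[0,1]^m\to\R^n$. Let $L>0$ be a common Lipschitz constant, for the sup norm on $[0,1]^m$. Cut $[0,1]^m$ into $\lceil L/h\rceil^m\le(L+\rho)^mh^{-m}$ equal cubes. The image of each has diameter at most $h$, so it meets at most $(\sqrt n+2)^n$ cubes of the grid.
\end{proof}

\subsection{Newton's method}

\begin{lemma}\label{lem:newton}
Let $f\in C^1(M,\R^k)$ and $a>0$. If $D_xf$ is onto at every point of $U\coloneqq\{|f|\le a\}$, then there is a continuous retraction $r\colon U\to Z(f)$.
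\end{lemma}

\begin{proof}
For $x\in U$ consider the Newton vector
\[
v(x)\coloneqq-(D_xf)^*\big(D_xf\,(D_xf)^*\big)^{-1}f(x)\in T_xM\subseteq\R^n .
\]
It is continuous in $x$ and satisfies $D_xf\,v(x)=-f(x)$. Since $U$ is compact, $|v(x)|\le C|f(x)|$ for some $C>0$. The differential of the extension $F\coloneqq f\circ\pi$ is uniformly continuous on $M_\rho$, so there is $\eta\in(0,\rho]$ such that
\begin{equation}\label{eq:taylor}
|F(x+w)-f(x)-D_xF\,w|\le\frac{|w|}{2C}
\qquad\text{if } x\in M,\ |w|\le\eta.
\end{equation}
Choose $t\in(0,1)$ with $tCa\le\eta$, and define $N\colon U\to M$ by $N(x)\coloneqq\pi(x+tv(x))$. For $w=tv(x)$ we have $D_xF\,w=-tf(x)$, and \eqref{eq:taylor} yields
\[
|f(N(x))|\le(1-t)|f(x)|+\tfrac t2|f(x)|=\big(1-\tfrac t2\big)|f(x)|.
\]
Thus $N$ maps $U$ to itself, and its iterates satisfy $|f\circ N^j|\le a(1-t/2)^j$. As $N(x)$ is at least as close to $x+w$ as $x$ is, we also have $|N(x)-x|\le2|w|\le2C|f(x)|$. Therefore
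\[
|N^{j+1}(x)-N^j(x)|\le2Ca\big(1-\tfrac t2\big)^j,
\]
and the maps $N^j$ converge uniformly to a continuous map $r\colon U\to Z(f)$. Since $N$ fixes $Z(f)$ pointwise, so does $r$.
\end{proof}

The numbers $C$, $\eta$ and $t$ depend on $f$, but only the existence of $r$ will be used.

\section{Betti numbers of regular zero sets}

\subsection{Proof of Theorem A}\label{sec:proofA}
We can now prove the main result.

\begin{thmA}
Every compact Riemannian $m$--manifold $(M,g)$ admits a constant $c_1=c_1(M,g)$ such that $b(Z(f))\le c_1\cdot\kappa(f)^m$ for all $k\ge1$ and all $f\in C^1(M,\R^k)$.
\end{thmA}

\begin{proof}
We may assume $\delta(f)>0$. The zero map lies in $\Delta$, so $\kappa(f)\ge1$. If $D_xf$ is not onto, then subtracting the constant $f(x)$ from $f$ produces an element of $\Delta$, whence $\delta(f)\le|f(x)|$. In other words,
\begin{equation}\label{eq:onto}
|f(x)|<\delta(f)\quad\Longrightarrow\quad D_xf\text{ is onto}.
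\end{equation}
Lemma~\ref{lem:newton} therefore provides a retraction $r$ of $U\coloneqq\{|f|\le\delta(f)/2\}$ onto $Z(f)$.

Let $0<h\le\rho/\kappa(f)$, and let $K\supseteq Z(f)$ be the union of the grid cubes of diameter $h$ that meet $Z(f)$. Each $y\in K$ is within distance $h\le\rho$ of a zero of $f$, so by \eqref{eq:lip}
\[
|f(\pi(y))|\le\frac{h}{2\rho}\,\|f\|_{C^1}\le\frac{\delta(f)}2 .
\]
Hence $\pi(K)\subseteq U$, and $r\circ\pi$ is a retraction of $K$ onto $Z(f)$. In particular $H_*(Z(f))$ injects into $H_*(K)$. Now $K$ is a cell complex to which each cube contributes at most $3^n$ cells, so
\begin{equation}\label{eq:local}
b(Z(f))\le b(K)\le3^n\,\nu_h(Z(f)).
\end{equation}
Taking $h=\rho/\kappa(f)$ and applying Lemma~\ref{lem:count}, we get the theorem with $c_1=3^nc_0\rho^{-m}$.
\end{proof}

\begin{remark}
Inequality \eqref{eq:lip} holds with $\max_x\|D_xf\|$ in place of $\|f\|_{C^1}$. So if $\gamma>0$ and $f$ has no critical value of norm less than $\gamma$, the same proof gives
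\[
b(Z(f))\le c_1\cdot\max\Big\{1,\ \gamma^{-1}\max_{x\in M}\|D_xf\|\Big\}^m .
\]
\end{remark}

\subsection{Constant dependence}
Using geodesic balls instead of cubes, one obtains a constant that does not refer to an embedding. Suppose that the sectional curvatures of $M$ lie in $[-\Lambda,\Lambda]$, with $\Lambda>0$, and set $\ell\coloneqq\min\{\operatorname{inj}(M),\Lambda^{-1/2}\}$. We use three standard facts.
\begin{enumerate}
\item[(a)] A ball of radius $t<\ell$ has volume between $A^{-1}t^m$ and $At^m$, where $A=A(m)$ \cite[Section III.4]{Chavel}.
\item[(b)] Open balls of radius at most $\ell/4$ are strongly convex, so their nonempty finite intersections are contractible \cite[Section IX.6]{Chavel}.
\item[(c)] If all nonempty intersections in a finite open cover of a paracompact space are contractible, the space is homotopy equivalent to the nerve of the cover \cite[Corollary 4G.3]{Hatcher}.
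\end{enumerate}

\begin{prop}\label{prop:constant}
There is a constant $c_3$, depending only on $m$, such that every $f\in C^1(M,\R^k)$ satisfies
\[
b(Z(f))\le c_3\cdot\vol(M)\cdot\max\{\kappa(f),\ell^{-1}\}^m .
\]
\end{prop}

\begin{proof}
Assume $\delta(f)>0$ and put $\varepsilon\coloneqq\frac14\min\{\kappa(f)^{-1},\ell\}$. Let $P\subseteq Z(f)$ be a maximal set of points at mutual distance at least $\varepsilon$ in $M$. The union $K$ of the open balls $B(p,\varepsilon)$, $p\in P$, contains $Z(f)$ and lies in $\{|f|\le\delta(f)/2\}$. By \eqref{eq:onto} and Lemma~\ref{lem:newton}, $b(Z(f))\le b(K)$.

The balls $B(p,\varepsilon/2)$ are disjoint, so (a) gives $|P|\le A(2/\varepsilon)^m\vol(M)$. If $B(p',\varepsilon)$ meets $B(p,\varepsilon)$, then $B(p',\varepsilon/2)\subseteq B(p,5\varepsilon/2)$. By (a), for a given $p$ this happens for at most $5^mA^2$ points $p'\in P$. The nerve of the cover thus has at most $2^{5^mA^2}|P|$ simplices, and by (b) and (c) this number bounds $b(K)$.
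\end{proof}

Given $m$, $\Lambda$, an upper bound on the diameter and a positive lower bound on the volume, $\vol(M)$ is bounded above by Bishop's inequality, and $\operatorname{inj}(M)$ is bounded below by Cheeger's lemma \cite{Cheeger}. As $\kappa(f)\ge1$, we recover the uniform constant of \cite[Section 3.3]{BLT}.

\section{Semialgebraic--type sets}

We keep the notation of Section~\ref{sec:introsat} and assume $\delta(\F)>0$, since otherwise Theorem~\ref{thm:B} is vacuous. Write $Z_J\coloneqq Z(f_J)$ and $Z_\emptyset\coloneqq M$. Each $Z_J$ is a compact $C^1$ submanifold along which $Df_J$ is onto, and $Z_J=\emptyset$ when $|J|>m$.

\subsection{Reduction to zero sets}
As in the algebraic theory of sign conditions \cite{BPR}, we estimate $b(S)$ by Betti numbers of zero sets. The tool is the following form of excision.

\begin{lemma}\label{lem:excision}
Let $O\subseteq M$ be open and $0\in T\subseteq\R^J$. Let $X\subseteq M$ satisfy $X\cap O=f_J^{-1}(T)\cap O$, and suppose that $Y\coloneqq Z_J\cap O$ is closed in $X$. Then
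\[
H_*(X,X\setminus Y)\cong H_*(Y)\otimes H_*(T,T\setminus\{0\}).
\]
\end{lemma}

\begin{proof}
Choose smooth vector fields $\xi_j$, $j\in J$, uniformly so close to the gradients $\nabla f_j$ that they span a complement of $TZ_J$ along $Z_J$. The $C^1$ map $(z,u)\mapsto\pi\big(z+\sum_ju_j\xi_j(z)\big)$ is injective on the compact set $Z_J\times\{0\}\subseteq Z_J\times\R^J$ and has invertible differential there. It is therefore a diffeomorphism between neighborhoods of $Z_J\times\{0\}$ and of $Z_J$. The first component $q$ of its inverse is a $C^1$ retraction onto $Z_J$. By the same reasoning, $\Phi\coloneqq(q,f_J)$ is a diffeomorphism from an open neighborhood $V$ of $Z_J$ onto an open subset of $Z_J\times\R^J$.

The set $W\coloneqq V\cap O\cap q^{-1}(Y)$ is an open neighborhood of $Y$. The map $\Phi$ sends $X\cap W$ onto $(Y\times T)\cap\Phi(W)$ and $Y$ onto $Y\times\{0\}$. Excision on both sides gives
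\[
H_*(X,X\setminus Y)\cong H_*\big(Y\times T,\,Y\times(T\setminus\{0\})\big),
\]
and we conclude by the K\"unneth formula.
\end{proof}

\begin{prop}\label{prop:reduction}
There is a constant $\beta=\beta(m)$ such that every semialgebraic--type set $S$ on $\F$ satisfies
\[
b(S)\le\beta\sum_\sigma b(S_\sigma)\le2^m\beta\sum_{J\subseteq\{1,\dots,s\}}b(Z_J).
\]
\end{prop}

\begin{proof}
Let $\beta$ be the largest dimension of $H_*(T,T\setminus\{0\})$, where $T$ ranges over the finitely many sets $0\in T\subseteq\R^p$, $0\le p\le m$, defined by conditions on the signs of the coordinates. This number is finite. Indeed, $T$ is a cone, and $T\setminus\{0\}$ is homotopy equivalent to a union of open faces of the simplicial sphere $\{\sum|y_i|=1\}$. Such a union deformation retracts onto a subcomplex of the barycentric subdivision.

Suppose $S\neq\emptyset$. Among the nonempty $S_\sigma\subseteq S$, choose one for which $J\coloneqq\{j\mid\sigma_j=0\}$ has the largest cardinality, and note that $|J|\le m$. At a point of $\overline{S_\sigma}\setminus S_\sigma$ more than $|J|$ of the functions vanish, so $S_\sigma$ is closed in $S$. Let $O\coloneqq\{\sign f_j=\sigma_j\text{ for all }j\notin J\}$. Then $Z_J\cap O=S_\sigma$, and on $O$ membership in $S$ depends only on the signs of the components of $f_J$. Lemma~\ref{lem:excision} and the exact sequence of the pair $(S,S\setminus S_\sigma)$ give
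\[
b(S)\le b(S\setminus S_\sigma)+\beta\,b(S_\sigma).
\]
Removing the sets $S_\sigma$ one at a time proves the first inequality.

For the second, given disjoint $J,E\subseteq\{1,\dots,s\}$, put $O_E\coloneqq\{f_j\ne0\text{ for all }j\in E\}$. Let $i\notin J\cup E$. Apply Lemma~\ref{lem:excision} to the index set $J\cup\{i\}$, with $O=O_E$, $X=Z_J\cap O_E$ and $T$ the $i$--th coordinate axis. Here $H_*(T,T\setminus\{0\})$ is one--dimensional, so the exact sequence of the pair gives
\[
b(Z_J\cap O_{E\cup\{i\}})\le b(Z_J\cap O_E)+b(Z_{J\cup\{i\}}\cap O_E).
\]
By induction on $|E|$ we obtain $b(Z_J\cap O_E)\le\sum_{J\subseteq I\subseteq J\cup E}b(Z_I)$. When $E$ is the complement of $J$, the set $Z_J\cap O_E$ is the disjoint union of its open subsets $S_\sigma$ with $\{j\mid\sigma_j=0\}=J$. Summing over $J$, we find
\[
\sum_\sigma b(S_\sigma)\le\sum_I2^{|I|}\,b(Z_I)\le2^m\sum_Ib(Z_I).\qedhere
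\]
\end{proof}

\subsection{Proof of Theorem B}
Applying Theorem~\ref{thm:A} to each $Z_J$ separately would cost a factor $s^m$. We avoid it by counting the cubes for all $J$ at once.

\begin{thmB}
Every compact Riemannian $m$--manifold $(M,g)$ admits a constant $c_2=c_2(M,g)$ such that $b(S)\le c_2\cdot\kappa(\F)^m$ for all nonempty finite families $\F\subseteq C^1(M,\R)$ and all semialgebraic--type sets $S$ on $\F$.
\end{thmB}

\begin{proof}
Let $J\ne\emptyset$. Replacing the components $f_J$ of $f$ by a map in $\Delta$ produces an element of $\Delta_s$. Hence $\delta(f_J)\ge\delta(\F)$, and so $1\le\kappa(f_J)\le\kappa(\F)$. Set
\[
h\coloneqq\frac{\rho}{\sqrt{m+1}\,\kappa(\F)} .
\]
By \eqref{eq:local} we have $b(Z_J)\le3^n\nu_h(Z_J)$. This also holds for $J=\emptyset$, because $\pi$ retracts the union of the cubes meeting $M$ onto $M$.

A cube of the grid meets at most $m$ of the sets $Z(f_j)$. Otherwise it would meet $Z(f_j)$ for all $j$ in some $J$ with $|J|=m+1$. For a point $y$ of that cube, \eqref{eq:lip} applied to each $f_j$ would give
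\[
|f_J(\pi(y))|\le\sqrt{m+1}\,\frac{h}{2\rho}\,\|f\|_{C^1}=\frac{\delta(\F)}2<\delta(f_J).
\]
By \eqref{eq:onto}, $D_{\pi(y)}f_J$ would then map an $m$--dimensional space onto $\R^{m+1}$, which is impossible.

Consequently each cube meets $Z_J$ for at most $2^m$ subsets $J$, and
\[
\sum_Jb(Z_J)\le3^n\sum_J\nu_h(Z_J)\le3^n2^m\nu_h(M)\le2^m(m+1)^{m/2}c_1\cdot\kappa(\F)^m .
\]
By Proposition~\ref{prop:reduction}, the theorem holds with $c_2=4^m(m+1)^{m/2}\beta c_1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBL}
\textsc{Bagby, T., Bos, L., and Levenberg, N.}
Multivariate simultaneous approximation.
\emph{Constr. Approx. 18} (2002), 569--577.

\bibitem{BLT}
\textsc{Basu, S., Lerario, A., and Testa, M.}
Thom--Milnor bounds for smooth manifolds.
arXiv:2509.14079, 2025.

\bibitem{BPR}
\textsc{Basu, S., Pollack, R., and Roy, M.-F.}
On the Betti numbers of sign conditions.
\emph{Proc. Amer. Math. Soc. 133} (2005), 965--974.

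\bibitem{BPPPSS}
\textsc{Buhovsky, L., Payette, J., Polterovich, I., Polterovich, L., Shelukhin, E., and Stojisavljevi\'c, V.}
Coarse nodal count and topological persistence.
\emph{J. Eur. Math. Soc. 28} (2026), 3131--3202.

\bibitem{Chavel}
\textsc{Chavel, I.}
\emph{Riemannian Geometry: A Modern Introduction}, 2nd ed.
Cambridge University Press, 2006.

\bibitem{Cheeger}
\textsc{Cheeger, J.}
Finiteness theorems for Riemannian manifolds.
\emph{Amer. J. Math. 92} (1970), 61--74.

\bibitem{CEHM}
\textsc{Cohen-Steiner, D., Edelsbrunner, H., Harer, J., and Mileyko, Y.}
Lipschitz functions have $L_p$-stable persistence.
\emph{Found. Comput. Math. 10} (2010), 127--139.

\bibitem{CKS}
\textsc{Cucker, F., Krick, T., and Shub, M.}
Computing the homology of real projective sets.
\emph{Found. Comput. Math. 18} (2018), 929--970.

\bibitem{Graves}
\textsc{Graves, L. M.}
Some mapping theorems.
\emph{Duke Math. J. 17} (1950), 111--114.

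\bibitem{GP}
\textsc{Guillemin, V., and Pollack, A.}
\emph{Differential Topology}.
Prentice-Hall, 1974.

\bibitem{Hatcher}
\textsc{Hatcher, A.}
\emph{Algebraic Topology}.
Cambridge University Press, 2002.

\bibitem{LS}
\textsc{Lerario, A., and Stecconi, M.}
What is the degree of a smooth hypersurface?
\emph{J. Singul. 23} (2021), 205--235.

\bibitem{Milnor}
\textsc{Milnor, J.}
On the Betti numbers of real varieties.
\emph{Proc. Amer. Math. Soc. 15} (1964), 275--280.

\bibitem{Yomdin}
\textsc{Yomdin, Y.}
Global bounds for the Betti numbers of regular fibers of differentiable mappings.
\emph{Topology 24} (1985), 145--152.

\end{thebibliography}
\end{document}
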